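\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\tG}{\widetilde{\boldsymbol G}}
\newcommand{\hG}{\widehat{\boldsymbol G}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\boldsymbol x}
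\newcommand{\by}{\boldsymbol y}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Stable algorithms almost never find isolated perceptron solutions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary perceptron, one seeks a sign vector satisfying linearly many random Gaussian inequalities. Almost all solutions are at Hamming distance $\Omega(N)$ from every other solution. Gong, Huang, Li and Sellke proved that an algorithm which is stable under Gaussian noise locates such a solution with probability at most $0.84233+o_N(1)$, and asked whether the constant can be replaced by zero.

We give a short proof of their theorem, which also yields the bound $o_N(1)$ and needs a weaker stability hypothesis. In particular, it applies to polynomials of any degree $o(N)$.

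The idea is to redraw a few constraints completely, instead of perturbing all of them slightly. A stable algorithm barely responds to this. On the other hand, $K$ fresh constraints leave exactly one solution in a given small ball with probability $O(K^{-1/2})$. No correlation inequality is needed.
\end{abstract}

\section{Introduction}

The perceptron is a classical model of a neuron that must classify a collection of random patterns \cite{Cov65,GD88}. With weights restricted to $\pm1$ \cite{KM89}, it has become a standard example for studying how the geometry of a solution space affects search. This paper gives a simpler proof of the theorem of Gong, Huang, Li and Sellke \cite{GHLS26} that its isolated solutions are hard for stable algorithms to find.

\subsection{Perceptron models}

Fix $\kappa\in\R$ and $\alpha>0$, and let $M/N\to\alpha$. The disorder $\bG=(\bg^1,\dots,\bg^M)$ consists of independent patterns $\bg^a\sim\cN(0,I_N)$. A point $\bsig\in\bSig_N=\{-1,+1\}^N$ is a \emph{solution} of $\bG$ if
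\begin{equation}\label{eq:constraints}
\la\bg^a,\bsig\ra/\sqrt N\ge\kappa\qquad\text{for all }1\le a\le M.
\end{equation}
More generally, the \emph{$\cU$-perceptron} requires the left side of \eqref{eq:constraints} to lie in a Borel set $\cU\subseteq\R$. The choice $\cU=[-\kappa,\kappa]$ gives the symmetric perceptron of \cite{APZ19}. We work with \eqref{eq:constraints} unless we say otherwise.

\paragraph{Strong freezing.}
At every density, all but a vanishing fraction of the solutions are at linear distance from the rest. This was predicted in \cite{HK14} and proved for the symmetric model in \cite{PX21,ALS21}. Gong and Li \cite{GL26} recently proved it for a class of models that includes \eqref{eq:constraints}.

\paragraph{Algorithms.}
Solutions can nevertheless be found efficiently when $\alpha$ is small \cite{KR98,ALS22}. The explanation proposed in \cite{BILSZ15} is that algorithms reach rare, well-connected clusters. El Alaoui and Gamarnik \cite{EG25} asked whether an isolated solution can be found at all, and \cite{GHLS26} gave the first hardness result for this task.

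\subsection{Main results: vanishing success probability}

We use the definitions of \cite{GHLS26}. An \emph{algorithm} is a measurable map $\cA_N:\R^{N\times M}\times\Omega\to[-1,1]^N$. Its seed $\omega\in\Omega$ is independent of all other randomness, is shared between runs, and is usually suppressed. For $\eta\in(0,1)$ and an independent copy $\bG'$ of $\bG$, put
\begin{equation}\label{eq:noise}
\tG=\sqrt{1-\eta}\,\bG+\sqrt\eta\,\bG'.
\end{equation}

\begin{definition}[Stability]
The algorithm $\cA_N$ is \emph{$(\rho,t)$-stable at noise level $\eta$} if
\[
\bbP\big[\|\cA_N(\bG)-\cA_N(\tG)\|_2>\rho\big]\le t.
\]
\end{definition}

\begin{definition}[Locating an isolated solution]
Let $k\in(0,N]$. A solution is \emph{$k$-isolated} if every other solution is at Hamming distance more than $k$ from it. The algorithm \emph{locates a $k$-isolated solution} if $\|\cA_N(\bG)-\bsig\|_2\le\sqrt k/3$ for some $k$-isolated solution $\bsig$ of $\bG$. We write $p_k(\cA_N)$ for the probability of this event.
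\end{definition}

\subsubsection{Stable algorithms fail with high probability}

Let $\varphi$ be the standard Gaussian density, $\Psi(x)=\int_x^\infty\varphi$ its tail, and $h=\varphi(\kappa)/\Psi(\kappa)>0$.

\begin{theorem}\label{thm:main}
Fix $\kappa\in\R$, $\alpha>0$ and $\iota\in(0,1)$. If $\cA_N$ is $(\rho_N,t_N)$-stable at noise level $\eta_N$, then
\[
p_{\iota N}(\cA_N)\le\frac{36}{\iota}\Big(\frac{\rho_N^2}{N}+4t_N\Big)+\frac{4}{h\sqrt{\eta_NM}}+\frac{8}{\eta_NM}.
\]
In particular, $p_{\iota N}(\cA_N)=o_N(1)$ whenever $\rho_N=o(\sqrt N)$, $t_N=o_N(1)$ and $N\eta_N\to\infty$.
\end{theorem}

\begin{remark}[Comparison of statements]
The main theorem of \cite{GHLS26}, their Theorem~1.1, makes the same assumptions on $\rho_N$ and $t_N$. It requires $\eta_N\to0$ and $N\eta_N/\log N\to\infty$, and concludes that $p_{\iota N}(\cA_N)\le\frac{3\sqrt{17}-9}{4}+o_N(1)$. Theorem~\ref{thm:main} therefore contains it, and resolves their Open problem~1. It also contains their Theorem~1.4, which concerns algorithms that locate some solution with probability close to one.
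\end{remark}

\subsubsection{Low-degree consequence and variants}

The next three statements are by-products of the proof. None is needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:low-degree}
Let $1\le D\le k\le N$. Suppose that for each seed, every coordinate of $\cA_N^\circ(\bG)\in\R^N$ is a polynomial in $\bG$ of degree at most $D$, and that $\bbE\|\cA_N^\circ(\bG)\|_2^2\le CN$. Let $\cA_N$ be obtained by clipping each coordinate to $[-1,1]$. Then
\[
p_k(\cA_N)=O\big((D/k)^{1/3}\big).
\]
In particular, $p_{\iota N}(\cA_N)=o_N(1)$ if $D=o(N)$.
\end{corollary}

For stable algorithms at smaller scales, we obtain a strengthening of \cite[Theorem~1.9]{GHLS26}.

\begin{theorem}\label{thm:scales}
Let $1\le k_N\le N$ and $N\eta_N\to\infty$. Let $\cA_N$ be $(\rho_N,t_N)$-stable at noise level $\eta_N$, with $\rho_N=o(\sqrt{k_N})$ and $t_N=o_N(1)$. Then $p_{k_N}(\cA_N)=o_N(1)$.
\end{theorem}

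For general constraints, we obtain a constant bound at every scale.

\begin{theorem}\label{thm:general}
Fix a Borel set $\cU\subseteq\R$ with standard Gaussian measure $\gamma\in(0,1)$. In the $\cU$-perceptron, the hypotheses of Theorem~\ref{thm:scales} imply $p_{k_N}(\cA_N)\le\max\{\gamma,1-\gamma^2\}+o_N(1)$.
\end{theorem}

Taking $k_N=\iota N$ resolves Open problem~2 of \cite{GHLS26}. For finite unions of intervals and $k_N\le\sqrt N/(\log N)^2$, their Theorem~1.10 gives the constant $0.84233$. That is better than ours for some $\cU$, and we do not reprove it.

\subsection{Related work}

\subsubsection{Hardness of isolated solutions}
To our knowledge, the argument in \cite{GHLS26} is the only earlier proof of their theorem. We borrow its starting point: if a stable algorithm succeeds on a perturbed instance, then that instance has exactly one solution in a ball around the unperturbed output. The roles of small margins, and of the monotonicity that comes from positive overlaps, also go back to that paper.

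Li and Schoenbach \cite{LS26} prove an $o_N(1)$ bound for a different class, the online algorithms. Their proof works with the last few coordinates to arrive, and it also uses anti-concentration to show that a uniqueness event is rare. Huang and Sellke \cite{HS25} obtained vanishing success probabilities for low-degree algorithms in other search problems, using overlap gaps.

\subsubsection{Resampling and anti-concentration}
Our tools are familiar ones. Lemma~\ref{lem:resample} compares two standard spectral formulas for noise stability \cite[Chapters~8 and~11]{OD14}. The effect of fresh constraints on a fixed subset of the cube is central to work on sharp thresholds for the perceptron \cite{Tal99,Xu21,NS23}. Step~1 of Proposition~\ref{prop:unique} uses Gaussian regression and monotonicity in a manner similar to \cite{CCK15}, and Step~2 is an instance of Chatterjee's coupling method for anti-concentration \cite{Cha19}. Theorem~\ref{thm:scales} uses Schoenberg's Gaussian kernel embedding \cite{Sch38}.

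\subsection{Technical overview}

\paragraph{Changing the perturbation.}
The proof in \cite{GHLS26} studies $\tG$ conditionally on $\bG$. Under this law, each constraint retains most of its old value, so one needs information about $\bG$ near the output. Their argument bounds the margins of all isolated solutions, deduces that nearby points are fragile, and selects a realization of $\bG$ with four good properties. It then finds a balanced partition of the ball and applies Pitt's inequality \cite{Pit82} to the two parts.

We instead replace $K\asymp\eta M$ random patterns by independent ones. The Hermite expansion shows that, in mean square, this moves the output no more than \eqref{eq:noise} does. The new constraints are independent of everything else, so we need no information about $\bG$. It only remains to bound the probability that exactly one point of an \emph{arbitrary fixed} subset of a small ball satisfies $K$ fresh constraints.

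\paragraph{Why exactly one survivor is unlikely.}
A point conditioned to satisfy $K$ constraints typically has margin $O(1/K)$. Conditioning also on the failure of its neighbors can only lower that margin. So when there is exactly one survivor, the best margin in the set tends to lie in a window of width $O(1/K)$. But the best margin fluctuates on a scale of at least $1/\sqrt K$, because we can raise all margins at once by translating the patterns in a common direction. The ratio of the two scales is $K^{-1/2}$.

\subsection{Organization}
Section~\ref{sec:unique} proves the estimate on unique survivors. Subsection~\ref{ss:resample} compares the two perturbations, and Subsection~\ref{ss:main} completes the proof of Theorem~\ref{thm:main}. The rest of Section~\ref{sec:proofs} treats the by-products, and Section~\ref{sec:discussion} states a remaining question.

\subsection{Notations}
Implicit constants may depend on $\kappa$, $\alpha$ and $C$. We write $\dH$ for Hamming distance. For $\bsig,\btau\in\bSig_N$,
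\begin{equation}\label{eq:metric}
\|\bsig-\btau\|_2^2=4\dH(\bsig,\btau)=2N-2\la\bsig,\btau\ra.
\end{equation}

\subsection{Preliminaries: three Gaussian facts}
The proof of Theorem~\ref{thm:main} relies only on the following textbook facts.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item\label{G:tail} The function $\log\Psi$ is concave. Hence $\Psi(\kappa+\eps)\le e^{-h\eps}\Psi(\kappa)$.
\item\label{G:shift} Translating a standard Gaussian vector by a fixed vector of length $d$ changes the probability of any event by at most $1-2\Psi(d/2)\le d/2$.
\item\label{G:hermite} The products $H_\beta$ of normalized one-variable Hermite polynomials, indexed by $\beta\in\mathbb Z_{\ge0}^{N\times M}$, form an orthonormal basis for the square-integrable functions of $\bG$. They satisfy $\bbE[H_\beta(\tG)\mid\bG]=(1-\eta)^{|\beta|/2}H_\beta(\bG)$, where $|\beta|$ is the total degree \cite[Section~11.2]{OD14}.
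\end{enumerate}

\section{Rarity of unique solutions}\label{sec:unique}

This section involves no algorithm. We rescale points to have unit length.

\begin{proposition}\label{prop:unique}
Let $T\subset\R^N$ be a finite set of unit vectors with $\la\bsig,\btau\ra\ge1/2$ for all $\bsig,\btau\in T$. Let $K\ge1$ and let $\bg^1,\dots,\bg^K$ be independent $\cN(0,I_N)$ vectors. Say that $\btau$ \emph{survives} if $\la\bg^a,\btau\ra\ge\kappa$ for all $a\le K$, and let $Z$ count the survivors in $T$. Then
\[
\bbP[Z=1]\le\frac{2}{h\sqrt K}.
\]
\end{proposition}

\begin{proof}
We may assume $T\neq\emptyset$. Put
\[
m(\btau)=\min_{a\le K}\la\bg^a,\btau\ra-\kappa,\qquad V=\max_{\btau\in T}m(\btau),\qquad\eps=\frac1{hK}.
\]

\smallskip\noindent\emph{Step 1: a unique survivor usually has small margin.}
Fix $\btau\in T$, and let $F_\btau$ be the event that no other point of $T$ survives. Write $\bg^a=x_a\btau+\bw^a$ with $\bw^a\perp\btau$. The $x_a$ are i.i.d.\ standard Gaussians, independent of $\bw=(\bw^a)_{a\le K}$. For every $\bsig\in T$, the value $\la\bg^a,\bsig\ra=x_a\la\btau,\bsig\ra+\la\bw^a,\bsig\ra$ increases with $x_a$. So for fixed $\bw$, the indicator of $F_\btau$ is nonincreasing in each $x_a$.

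Conditioning on $m(\btau)\ge s$ restricts each $x_a$ to $[\kappa+s,\infty)$ and does not affect $\bw$. This conditional law is realized by $x_a=\Psi^{-1}(u_a\Psi(\kappa+s))$, where the $u_a$ are i.i.d.\ uniform on $(0,1)$ and independent of $\bw$. These values increase with $s$, so
\[
\bbP[F_\btau\mid m(\btau)\ge\eps]\le\bbP[F_\btau\mid m(\btau)\ge0].
\]
Also, by \ref{G:tail},
\[
\bbP[m(\btau)\ge\eps]=\Psi(\kappa+\eps)^K\le e^{-1}\Psi(\kappa)^K\le\tfrac12\,\bbP[m(\btau)\ge0].
\]
Multiply the two inequalities and sum over $\btau$. The events $F_\btau\cap\{m(\btau)\ge0\}$ partition $\{Z=1\}$, and $V=m(\btau)$ on each of them. Hence
\begin{equation}\label{eq:step1}
\bbP[Z=1,\ V\ge\eps]\le\tfrac12\,\bbP[Z=1].
\end{equation}

\smallskip\noindent\emph{Step 2: the best margin is rarely small.}
Fix $\btau_0\in T$, and let $V'$ be the value of $V$ after each $\bg^a$ is replaced by $\bg^a+2\eps\btau_0$. Since $\la\btau_0,\btau\ra\ge1/2$ for all $\btau\in T$, we have $V'\ge V+\eps$. This translation of $\R^{NK}$ has length $2\eps\sqrt K$, so \ref{G:shift} gives
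\[
\bbP[V\ge0]\le\bbP[V'\ge\eps]\le\bbP[V\ge\eps]+\eps\sqrt K.
\]
Together with \eqref{eq:step1}, this yields
\[
\tfrac12\,\bbP[Z=1]\le\bbP[Z=1,\ V<\eps]\le\bbP[0\le V<\eps]\le\eps\sqrt K=\frac1{h\sqrt K}.\qedhere
\]
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{An auxiliary resampling lemma}\label{ss:resample}

Put $r=\sqrt{1-\eta}$. Let $R\subseteq\{1,\dots,M\}$ contain each index independently with probability $1-r$, independently of $(\bG,\bG',\omega)$. Form $\hG$ from $\bG$ by replacing $\bg^a$ with the $a$-th pattern of $\bG'$ for every $a\in R$. Then $(\hG,\omega)$ has the same law as $(\bG,\omega)$.

\begin{lemma}\label{lem:resample}
For every $f:\R^{N\times M}\to\R^d$ with $\bbE\|f(\bG)\|_2^2<\infty$,
\[
\bbE\|f(\bG)-f(\hG)\|_2^2\le\bbE\|f(\bG)-f(\tG)\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $H_\beta$ as a product of $M$ factors, one for each pattern, and let $n(\beta)\le|\beta|$ be the number of nonconstant factors. On passing to $\hG$, each nonconstant factor is independently kept with probability $r$, and is otherwise replaced by a fresh variable of mean zero. Thus $\bbE[H_\beta(\hG)\mid\bG]=r^{n(\beta)}H_\beta(\bG)$. Expanding $f=\sum_\beta f_\beta H_\beta$ and using \ref{G:hermite}, we get
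\begin{equation}\label{eq:spectral}
\begin{split}
\bbE\|f(\bG)-f(\hG)\|_2^2&=2\sum_\beta\big(1-r^{n(\beta)}\big)\|f_\beta\|_2^2\\
&\le2\sum_\beta\big(1-r^{|\beta|}\big)\|f_\beta\|_2^2=\bbE\|f(\bG)-f(\tG)\|_2^2,
\end{split}
\end{equation}
as claimed.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\eta=\eta_N$ and $k=\iota N$. Steps 1 and 2 are valid for any algorithm and any $k\in(0,N]$.

\smallskip\noindent\emph{Step 1: success leaves exactly one solution in a ball.}
Let $Z$ be the number of solutions of $\hG$ in
\[
B=\big\{\btau\in\bSig_N:\ \|\btau-\cA_N(\bG)\|_2\le\sqrt k/2\big\}.
\]
By \eqref{eq:metric}, all $\bsig,\btau\in B$ satisfy $\dH(\bsig,\btau)\le k/4$ and $\la\bsig,\btau\ra\ge N-k/2\ge N/2$.

Suppose that $\cA_N$, run on $\hG$, locates a $k$-isolated solution $\bsig$ of $\hG$, and that $\|\cA_N(\bG)-\cA_N(\hG)\|_2\le\sqrt k/6$. Then $\bsig\in B$ by the triangle inequality, and isolation gives $Z=1$. Since $(\hG,\omega)$ has the law of $(\bG,\omega)$,
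\begin{equation}\label{eq:reduction}
p_k(\cA_N)\le\bbP[Z=1]+\bbP\big[\|\cA_N(\bG)-\cA_N(\hG)\|_2>\sqrt k/6\big].
\end{equation}

\smallskip\noindent\emph{Step 2: the first term.}
Condition on $(\bG,\omega,R)$. This determines the set $T$ of points in $B$ that satisfy all constraints $a\notin R$. The other $K=|R|$ patterns of $\hG$ are still independent standard Gaussian vectors, and $Z$ counts the points of $T$ that satisfy their constraints. If $K\ge1$, Proposition~\ref{prop:unique} applied to $T/\sqrt N$ gives $\bbP[Z=1\mid\bG,\omega,R]\le2/(h\sqrt K)$.

The variable $K$ is binomial with mean $\mu=(1-r)M\ge\eta M/2$. By Chebyshev's inequality, $\bbP[K<\mu/2]\le4/\mu$. Therefore
\begin{equation}\label{eq:first-term}
\bbP[Z=1]\le\frac{4}{h\sqrt{\eta M}}+\frac{8}{\eta M}.
\end{equation}

\smallskip\noindent\emph{Step 3: the second term.}
By Markov's inequality and Lemma~\ref{lem:resample}, applied for each value of the seed,
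\begin{equation}\label{eq:second-term}
\bbP\big[\|\cA_N(\bG)-\cA_N(\hG)\|_2>\sqrt k/6\big]\le\frac{36}{k}\,\bbE\|\cA_N(\bG)-\cA_N(\tG)\|_2^2.
\end{equation}
Outputs lie in $[-1,1]^N$, so stability bounds the last expectation by $\rho_N^2+4Nt_N$. Substituting \eqref{eq:first-term} and \eqref{eq:second-term} into \eqref{eq:reduction} proves the theorem.
\end{proof}

\subsection{Low-degree polynomials and smaller scales}

\begin{proof}[Proof of Corollary~\ref{cor:low-degree}]
For $|\beta|\le D$ we have $1-r^{|\beta|}\le D(1-r)\le D\eta$. Clipping is $1$-Lipschitz, so the last equality in \eqref{eq:spectral}, applied to $\cA_N^\circ$, gives the standard estimate (cf.\ \cite[Lemma~3.4]{GJW24})
\[
\bbE\|\cA_N(\bG)-\cA_N(\tG)\|_2^2\le2CD\eta N.
\]
By \eqref{eq:reduction}--\eqref{eq:second-term}, for every $\eta\in(0,1)$,
\[
p_k(\cA_N)\le\frac{72CD\eta N}{k}+\frac{4}{h\sqrt{\eta M}}+\frac8{\eta M}.
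\]
Now take $\eta=(k/D)^{2/3}/N$, which is less than $1$ for $N\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Write $k=k_N$. By \eqref{eq:first-term}, it suffices to show that the second term of \eqref{eq:reduction} tends to zero. Let $\bxi\sim\cN(0,I_N/k)$ be independent of everything else, and set $\psi(\bx)=(\cos\la\bxi,\bx\ra,\sin\la\bxi,\bx\ra)$. Then
\[
\bbE_{\bxi}\|\psi(\bx)-\psi(\by)\|_2^2=2\big(1-e^{-\|\bx-\by\|_2^2/(2k)}\big).
\]
Apply Lemma~\ref{lem:resample} to $\psi\circ\cA_N$ for fixed $(\bxi,\omega)$, and average. This gives
\[
\bbE\Big[1-e^{-\|\cA_N(\bG)-\cA_N(\hG)\|_2^2/(2k)}\Big]\le\bbE\Big[1-e^{-\|\cA_N(\bG)-\cA_N(\tG)\|_2^2/(2k)}\Big]\le\frac{\rho_N^2}{2k}+t_N.
\]
By Markov's inequality,
\begin{equation}\label{eq:small-scale}
\bbP\big[\|\cA_N(\bG)-\cA_N(\hG)\|_2>\sqrt k/6\big]\le\frac{\rho_N^2/(2k)+t_N}{1-e^{-1/72}}=o_N(1),
\end{equation}
as required.
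\end{proof}

\subsection{General perceptrons}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Neither \eqref{eq:reduction} nor \eqref{eq:small-scale} uses the form of the constraints, so we only need to bound $\bbP[Z=1]$. The set $R$ is empty with probability $r^M\le e^{-\eta_NM/2}=o_N(1)$. Otherwise, condition on $(\bG,\omega,R)$ and on all patterns of $\hG$ except the one with index $\min R$, which we call $\bg$. Let $T'$ be the set of points of $B$ that satisfy the other $M-1$ constraints of $\hG$.

If $|T'|\le1$, then $Z=1$ has conditional probability at most $\gamma$. If $|T'|\ge2$, choose distinct $\bsig,\btau\in T'$ and put $q=\la\bsig,\btau\ra/N\ge1/2$. The variables $\la\bg,\bsig\ra/\sqrt N$ and $\la\bg,\btau\ra/\sqrt N$ have the joint law of $\sqrt q\,X+\sqrt{1-q}\,Y_i$ for $i=1,2$, where $X,Y_1,Y_2$ are independent standard Gaussians. By Jensen's inequality, both lie in $\cU$ with probability
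\[
\bbE\Big[\bbP\big[\sqrt q\,X+\sqrt{1-q}\,Y_1\in\cU\,\big|\,X\big]^2\Big]\ge\gamma^2.
\]
On that event $Z\ge2$, so $Z=1$ has conditional probability at most $1-\gamma^2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

It is noted in \cite[Section~4]{GHLS26} that a Poisson number of nearby solutions could equal one with probability $1/e$. This does happen for orthogonal points. If $T$ is an orthonormal set of about $\Psi(\kappa)^{-K}$ vectors, the survival events are independent and $\bbP[Z=1]\to1/e$ as $K\to\infty$. Nonnegative overlaps alone therefore do not suffice in Proposition~\ref{prop:unique}. The vanishing bound comes from Step~2 of its proof, which uses that the overlaps are bounded away from zero.

Both steps of that proof use one-sided constraints, and for general $\cU$ we have obtained only a constant.

\begin{problem}
In the symmetric perceptron, does every stable algorithm locate an $\iota N$-isolated solution with probability $o_N(1)$?
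\end{problem}

By \eqref{eq:reduction}, it would be enough to extend Proposition~\ref{prop:unique} to two-sided constraints, with any bound that tends to zero as $K\to\infty$, uniformly in $N$ and $T$.

\end{document}
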